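# Standing-wave infrared spectroscopy with single molecular ions

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose a method to detect the absorption of a single infrared photon by a trapped molecular ion with an error that does not depend on the photon momentum. A small motional cat state is centred on the node of two counter-propagating femtosecond pulses. Each absorbed photon then reverses a joint parity of the motion and of a co-trapped atom, whatever the level structure of the molecule. Unequal pulse amplitudes give access to pump-probe signals and to the distribution of the absorbed photon number. In the model used for earlier estimates, the detection efficiency for molecules of 17 to 165 Dalton at a heating rate of 10 quanta/s rises from 3–30% to 96–99%. We prove that no travelling-wave protocol with the same laser coupling to the motional mode can exceed 14–56%. The method needs 16 to 92 times more pulse energy, and we show that the scaling of its peak intensity is optimal.

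## 1 Introduction

A molecular ion that cannot be observed by fluorescence can still be studied through the motion that it shares with an atomic ion [1]. Hempel *et al* used a Schrödinger cat state of this motion to detect single scattered photons [2]. Schindler proposed to apply that technique to the vibrations of polyatomic ions and extended it to femtosecond pump-probe experiments [3]. Wu *et al* have since recorded the O–H stretch of a single CaOH⁺ ion in this way [4].

These methods are limited by the small momentum of an infrared photon. The cat state must extend over about half an infrared wavelength, and such a state decoheres while it is being prepared. The efficiencies predicted in [3] are 40–94% at a heating rate of 0.1 quanta/s, and 3–30% at 10 quanta/s. The parameters reported in [4] correspond to a single-shot contrast of about 20%, and single-shot detection is named there as a future goal. Fock states, squeezed states and parametric amplification improve the sensitivity to displacements [5–8], but their signal also vanishes with the photon momentum.

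Here, we change the light field instead of the motional state. It is known that the carrier transition disappears at a zero of the field while the motional sidebands remain [9–12]. It is also known that the momentum transferred near such a zero can exceed that of a free photon, the "superkick" of Barnett and Berry [13]. Motional parity can be measured in a single shot [14–16] and has been studied as a resource for displacement sensing [17]. We combine these ingredients into a detector of absorbed photons, with the following results:

- An exact identity relates the signal of the atom to the net number of photons absorbed by an arbitrary molecule. At a node, the signal is the parity of that number.
- With heating rate $R$ and sideband coupling $f$, the parity is obtained with an error $O((R/f)^{4/5})$, uniformly in the Lamb-Dicke parameter $\eta$ of the infrared light.
- With a travelling wave, every protocol that controls one mode with coupling $f$ has a contrast of at most $\eta\,[3^{-1/6}(f/R)^{1/3}+1/2]$.

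Sections 2.1 and 2.2 introduce the absorption and pump-probe measurements, and section 2.3 lists the experimental requirements. The limits on other protocols are derived in section 2.4. The expected performance is analyzed in sections 2.5 and 2.6. All our numbers are evaluations of the formulas given there.

## 2 Spectroscopic methods

### 2.1 Single photon absorption detection at a node

We set $\hbar=1$. The motional modes have quadratures $X_j=a_j+a_j^\dagger$ and $Y_j=i(a_j^\dagger-a_j)$, and phonon numbers $n_j$. The displacement of the molecule along the infrared beam is $x=\sum_j x_jX_j$. The parity $\Pi=(-1)^{\sum_j n_j}$ reverses all coordinates $q=(X_1,X_2,\dots)$. The cat state is prepared in mode 1, whose index we usually omit. For light with wave number $k$, the Lamb-Dicke parameter is $\eta=kx_1$.

A bichromatic field on the atom generates the Hamiltonian
$$H=f\sigma_xY,\qquad f=\eta_a\Omega/2, \tag{1}$$
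where $\eta_a$ is the atomic Lamb-Dicke parameter and $\Omega$ the Rabi frequency of each tone [2, 3]. The eigenstates of $\sigma_x$ are $|\pm\rangle=(|g\rangle\pm|e\rangle)/\sqrt2$. Starting from $|g\rangle$ and the motional ground state, a pulse of duration $\tau=\alpha/f$ prepares
$$\Psi_{cat}(q)=\frac{1}{\sqrt2}\big(|+\rangle\,\varphi(q)+|-\rangle\,\varphi(-q)\big). \tag{2}$$
Under $|\varphi|^2$, the position $x$ is Gaussian with mean $d=2\alpha x_1$ and variance $\sigma^2=\sum_jx_j^2$. We write $\mathbb E$ for the average over this distribution.

As in [3], the infrared pulse is so short that the ions do not move during it. We make no assumption about the internal structure of the molecule. Let $z=re^{i\phi}$ be the local field amplitude in units of a nominal pulse, and let $\mathcal U(z)$ be the resulting internal propagator. Its Fourier series is
$$\mathcal U(re^{i\phi})=\sum_{N\in\mathbb Z}K_N(r)\,e^{iN\phi},\qquad \sum_NK_N^\dagger K_N=1, \tag{3}$$
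where the second relation is Parseval's identity. The operator $K_N$ is the amplitude for the net absorption of $N$ photons [18]. In the rotating-wave models of [3], $N$ is the number of vibrational quanta created. We keep track of it in a formal register with projectors $P_N$, and define
$$V(z)=\sum_N|N\rangle\otimes K_N(|z|)\,e^{iN\arg z},\qquad p_N(r)=\langle K_N^\dagger(r)K_N(r)\rangle . \tag{4}$$
Tracing out the register is the same as averaging over the overall optical phase. The initial state of the molecule may be mixed.

Two counter-propagating copies of the pulse produce the profile
$$u(x)=A\cos kx+iB\sin kx,\qquad A=\frac{\cos(\chi_0/2)}{\cos kd},\quad B=\frac{\sin(\chi_0/2)}{\sin kd}. \tag{5}$$
We take $0<kd\le\pi/4$. The angle $\chi_0$ is set by the amplitudes $(A\pm B)/2$ of the two pulses. The profile satisfies
$$u(\pm d)=e^{\pm i\chi_0/2},\qquad u(-x)=u(x)^*. \tag{6}$$
Both branches of the cat therefore see the nominal intensity, and their optical phases differ by $\chi_0$. A travelling wave is the special case $\chi_0=2kd=4\alpha\eta$. With two pulses, any $\chi_0$ is available for any size of the cat.

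After the pulse, we measure the observable
$$O_\gamma=\big(e^{-i\gamma}|-\rangle\langle+|+e^{i\gamma}|+\rangle\langle-|\big)\otimes\Pi , \tag{7}$$
which has eigenvalues $\pm1$. The state at this point is $V(u(x))\Psi_{cat}(q)$. Since $\Pi$ pairs the point $q$ in one branch with $-q$ in the other,
$$\big\langle P_N\,|-\rangle\langle+|\otimes\Pi\big\rangle=\frac12\int dq\,|\varphi(q)|^2\,\big\langle V(u(-x))^\dagger P_NV(u(x))\big\rangle .$$
By (6), the two amplitudes have the same modulus and opposite phases. Inserting (4) gives the central identity
$$\langle P_N\rangle=\mathbb E\big[p_N(|u(x)|)\big],\qquad \langle P_NO_\gamma\rangle=\mathbb E\big[p_N(|u(x)|)\cos(N\chi(x)-\gamma)\big], \tag{8}$$
with $\chi(x)=2\arg u(x)$.

For $\chi_0=\pi$, the field has a node at $x=0$ and $e^{i\chi(x)}=-1$ wherever the field is nonzero. Equation (8) then states that
$$O_0=(-1)^N\quad\text{in every run.} \tag{9}$$
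One absorbed photon always gives the outcome $-1$, and no absorption always gives $+1$. This holds for every $\eta$, every size of the cat and any number of modes. It is unaffected by saturation, anharmonicity, rotation and light shifts, which only change the operators $K_N$.

To measure $O_\gamma$, we first close the cat by reversing the sign of (1). This Hamiltonian commutes with $O_\gamma$, because $\sigma_x$ and $Y$ both anticommute with it. We then apply $\Pi$ to the $|-\rangle$ branch, using one sideband pulse per mode (section 2.5), and read out the atom. We call this the *parity readout*. The *direct readout* omits the sideband pulses, so that the sequence on the atom is that of [3].

### 2.2 Pump-probe spectroscopy and photon counting

Equation (8) also applies to a sequence of pulses with a common spatial profile. In that case $N$ is the total net number of absorbed photons.

In the pump-probe scheme of [3], a $\pi$ pulse excites a bright vibrational mode. If the excitation is still in that mode when the probe arrives, the probe removes it and $N=0$. If it has moved to dark modes by intramolecular vibrational redistribution (IVR), the probe is absorbed and $N=2$.

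We distinguish the two cases by choosing $\chi_0=\pi/2$. According to (8), $N=0$ never gives $O_0=-1$. The probability that $N=2$ occurs and is missed is
$$\epsilon_{loc}=\mathbb E\big[p_2\cos^2\chi(x)\big].$$
Since $|u|\ge A$, the phase obeys $\chi'(x)=2kAB/|u|^2\le2k\cot kd\le2/d$. Together with $\chi(d)=\pi/2$, this yields
$$\epsilon_{loc}\le4\sigma^2/d^2 . \tag{10}$$
This bound also does not contain $\eta$. For narrow wave packets and small $kd$, the slope $\chi'(d)\simeq1/d$ gives $\epsilon_{loc}\simeq p_2\sigma^2/d^2$.

For general $\chi_0$, we sum (8) over $N$ and expand about $x=d$. The linear term averages to zero, and
$$\langle O_0\rangle+i\langle O_{\pi/2}\rangle=\sum_Np_N(1)\,e^{iN\chi_0}+O(\sigma^2/d^2). \tag{11}$$
Scanning the amplitude ratio thus measures the characteristic function of $N$ over its whole period, and a Fourier transform returns every $p_N$. The atom plays the role of the spin detector in the counting statistics of Levitov, Lee and Lesovik [19].

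Pulses with independent random phases can each be given their own angle $\chi_l$. The derivation of (8) then applies to each Fourier index separately and replaces $N\chi$ by $\sum_lN_l\chi_l$. This gives the joint distribution of the numbers of photons taken from the individual pulses.

### 2.3 Experimental requirements

The trap, the logic ions and the preparation of the molecule can be those of [3]. The standing wave adds the following requirements.

- **Pulse energy.** Relative to a travelling pulse with the same intensity at the molecule, the total energy is $W=(A^2+B^2)/2$. At a node,
$$W=\frac{1}{2\sin^2(2\alpha\eta)}. \tag{12}$$
For the examples below, the 600 nJ assumed in [3] become 10–55 µJ. The molecule itself sees only the nominal intensity, and one pair of pulses per absorption measurement is enough.

- **Quality of the node.** Suppose that an even function $v(x)$ is added to the odd profile $u$. Conjugation with $(-1)^NO_0$ maps $V(u+v)$ to $V(u-v)$, so the amplitude that violates (9) is half their difference. Its probability is at most $\Lambda^2\,\mathbb E|v|^2$, where $\Lambda$ is a Lipschitz constant of $V$. A two-level $\pi$ pulse has $\Lambda=\pi/2$. A node offset $\delta$ gives $|v|\simeq\delta/d$, and relative pulse amplitudes $1\pm\beta$ give $|v|\simeq\beta/kd$. For $d=63$ nm and $kd=0.13$, an error of 1% corresponds to $\delta=4$ nm or $\beta=0.8\%$. The light shift considered in section 2.5 tightens both values by a factor of 2.5. For comparison, a continuous standing wave has been positioned on trapped ions to about 7 nm [12].

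- **Bandwidth.** Equation (5) neglects the spread of $k$, which is a few percent for 200 fs pulses. The rule (9) does not need this approximation, because the field $E(t-x/c)-E(t+x/c)$ is odd in $x$ for any waveform.

- **Protection of the atom.** The atom must be kept away from the antinodes. It can be placed at another node by adjusting the ion spacing. At a distance of 9 µm the two pulses arrive 60 fs apart. For Gaussian 200 fs pulses, this leaves $0.06\,W$ times the nominal fluence. We assume that the resulting light shift of the atom is compensated.

### 2.4 Limits of travelling-wave detection

We measure the detection efficiency by the contrast $D$, which is the probability of a positive result with absorption minus that without. For two equally likely alternatives, the probability of a wrong assignment is $(1-D)/2$.

Heating at the rate $R$ is described by the random Hamiltonian $\xi(t)X+\zeta(t)Y$. Here $\xi$ and $\zeta$ are independent Gaussian white noises with correlation function $(R/2)\delta(t-t')$. This is equivalent to the Lindblad operators $\sqrt R\,a$ and $\sqrt R\,a^\dagger$.

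Consider any protocol that starts with one mode in a thermal state and couples it to the atom and to arbitrary ancillas. Measurements on the ancillas and feedback are included as controlled operations. The only restriction on the control Hamiltonian is
$$\|[X,H(t)]\|\le2f. \tag{13}$$
This holds for (1). It also holds, averaged over a trap period and to all orders in $\eta_a$, for any laser waveform of the same power. Indeed, a drive $\frac12\Omega(t)\sigma_+e^{i\eta_a(X\cos\omega_tt+Y\sin\omega_tt)}+\mathrm{H.c.}$ at trap frequency $\omega_t$ has a commutator with $X$ of norm $\eta_a|\Omega(t)\sin\omega_tt|$. If the mean of $|\Omega(t)|^2$ is at most $2\Omega^2$, the Cauchy–Schwarz inequality bounds the mean of this norm by $\eta_a\Omega=2f$.

Absorption from a travelling wave applies the kick $e^{i\eta X}$ at $t=0$. We show that every such protocol obeys
$$D\le\kappa\eta,\qquad\kappa=3^{-1/6}(f/R)^{1/3}+\tfrac12 . \tag{14}$$
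The idea, related to the classical simulation method of quantum metrology [20], is to hide the kick in the noise. For a time $t_*$ to be chosen, let
$$\lambda(t)=\frac\eta2\,\mathrm{sgn}(t)\Big(1-\frac{|t|}{t_*}\Big)^2\quad\text{for }|t|<t_*,$$
and $\lambda=0$ otherwise. In the run with the kick, set $\tilde\psi=e^{-i\lambda X}\psi$. The jump of $\lambda$ at $t=0$ cancels the kick. Up to a phase, $\tilde\psi$ evolves under
$$e^{-i\lambda X}He^{i\lambda X}+(\xi+\dot\lambda)X+\zeta Y,$$
where $\dot\lambda$ excludes the jump. For $t\ge t_*$ we have $\tilde\psi=\psi$. A protocol that ends earlier is continued with $H=0$.

If the protocol starts later than $-t_*$, the initial state of $\tilde\psi$ is displaced by at most $\eta/2$. A thermal state is a mixture of coherent states, so removing this displacement changes any probability by at most $\eta/2$. This accounts for the last term of (14).

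Two differences from the run without a kick remain. First, by (13), the control Hamiltonians differ in norm by at most $2f|\lambda|$. For equal total forces, the angle between the final state vectors is therefore at most
$$\vartheta=2f\int|\lambda|\,dt=\tfrac23f\eta t_* .$$
Second, the mean of the noise is shifted by $\dot\lambda$. The overlap $\int\sqrt{pp'}$ of the two Gaussian noise distributions is
$$\mathcal B=\exp\Big(-\frac1{4R}\int\dot\lambda^2dt\Big)=\exp\Big(-\frac{\eta^2}{6Rt_*}\Big).$$
The root fidelity satisfies $F(\sum p_i\rho_i,\sum p_i'\rho_i')\ge\sum\sqrt{p_ip_i'}\,F(\rho_i,\rho_i')$, and the trace distance is at most $\sqrt{1-F^2}$ [21]. For $\vartheta\le\pi/2$, the squared trace distance is thus at most
$$1-\mathcal B^2\cos^2\vartheta\le\frac{\eta^2}{3Rt_*}+\frac49f^2\eta^2t_*^2 .$$
For larger $\vartheta$, the right side exceeds one and is trivially a bound. Its minimum lies at $t_*^3=3/(8Rf^2)$ and equals $3^{-1/3}\eta^2(f/R)^{2/3}$. This proves (14).

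The bound is nearly attained. A cat state with an optimal analysis phase has $D=e^{-8R\alpha^3/3f}\sin2\alpha\eta$, as follows from (16) below. For small $\eta$, the maximum over $\alpha$ is $e^{-1/3}\eta(f/R)^{1/3}$. For small signals and $f\gg R$, no other state or adaptive strategy in this class can improve on it by more than the factor $3^{-1/6}e^{1/3}\approx1.16$.

The same argument shows that a higher peak intensity is unavoidable. Let a two-level molecule be driven by any superposition of waves with $|k_x|\le k$. Denote its Rabi frequency by $\Omega_m(x,t)$ and the peak pulse area by $\Theta=\int\sup_x|\Omega_m|\,dt$. Bernstein's inequality $|\partial_x\Omega_m|\le k\sup_x|\Omega_m|$ [22] implies that the propagator obeys $\|\mathcal U(X)-\mathcal U(X')\|\le\frac12\eta\Theta|X-X'|$.

We compare this molecule with a transparent one. In both runs, insert a random kick $e^{i\eta'X}$ with $\eta'$ Gaussian of zero mean and standard deviation $s$. The pulse commutes with $X$, so the proof of (14) still applies. The probabilities in each run therefore change by at most $\kappa s\sqrt{2/\pi}$.

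The random kick is the same channel as a Gaussian measurement of $X$ with resolution $1/2s$ whose result $X'$ is discarded. Replacing $\mathcal U(X)$ by $\mathcal U(X')$ changes the purified state by at most $\eta\Theta/4s$ in norm. After this replacement, the pulse acts on the molecule alone and gives no signal. Hence $D\le2\sqrt{2/\pi}\,\kappa s+\eta\Theta/4s$, and optimizing $s$ gives
$$\Theta\ge\sqrt{\frac\pi8}\;\frac{D^2}{\kappa\eta}. \tag{15}$$

### 2.5 Analysis of absorption detection

We treat the atom in the Lamb-Dicke and resolved-sideband approximations, with ideal carrier pulses and fluorescence detection. Heating is the only source of noise, as in [3].

**Direct readout.** Let $\alpha(t)$ rise linearly to $\alpha$ and return to zero. In the frame that moves with each branch, the Hamiltonian is $\xi(X\pm2\alpha(t))+\zeta Y$. The noise displaces both branches equally and adds the relative phase $4\int\xi\alpha(t)\,dt$. This phase has variance $16R\alpha^2\tau/3$, in agreement with [2, 3].

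The position $y$ of the molecule relative to the centre of its branch is affected only by $\zeta$, so it is independent of this phase. The atomic signal $Z=|g\rangle\langle g|-|e\rangle\langle e|$ therefore factorizes exactly:
$$\langle P_NZ\rangle=C\;\mathrm{Re}\,\mathbb E\big\langle V(u(y-d))^\dagger P_NV(u(y+d))\big\rangle,\qquad C=e^{-8R\alpha^3/3f}. \tag{16}$$
Here $y$ is Gaussian with zero mean. Its variance $\sigma^2$ now includes all modes, their initial temperature and the heating before the pulse.

We evaluate (16) at a node for the two-level model of [3], with a resonant pulse of nominal area $\pi$. Up to a common phase, the absorption amplitudes in the two branches are $\sin(b\pm c)$, where
$$b=\tfrac\pi2\cot kd\,\sin ky,\qquad c=\tfrac\pi2\cos ky .$$
Without heating, absorption with a spin flip has the amplitude $\cos b\sin c$. Absorption without a spin flip has the amplitude $\sin b\cos c$. The probability of the latter is at most $\mathbb E\cos^2c\le3\pi^2(k\sigma)^4/16$, which is below $10^{-4}$ in all our examples. A transparent molecule gives $\langle Z\rangle=C$. To this accuracy, the detection efficiency is
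$$D=C=\exp\Big(-\frac{8R\alpha^3}{3f}\Big). \tag{17}$$
The factor $\sin^2(2\alpha\eta)$ that limits the efficiency in [3] has disappeared.

The cat only needs to be large enough for the molecule to be excited efficiently. To the same accuracy, the absorption probability is $1-\mathbb E\sin^2b\ge1-\pi^2\sigma^2/4d^2$. For one mode and $\alpha=3$, this is at least 93%.

Table 1 lists the results for the molecules of [3]. Every efficiency at 10 quanta/s exceeds the value predicted there for 0.1 quanta/s.

**Table 1.** Single-photon detection efficiencies in percent, for $\alpha=3$ and $R$ in quanta/s. As in [3], the trap frequency is 500 kHz, $\Omega=2\pi\times300$ kHz, and $x_1$ is computed from the total mass. The logic ion is ⁴⁰Ca⁺ in the first four rows, then ⁸⁸Sr⁺ and ¹³⁸Ba⁺. All beams are along the mode. The bound is rounded up.

| Molecule (cm⁻¹) | $\eta$ | $f$ (10⁴ s⁻¹) | Ref. [3], $R=10$ / $1$ | Bound (14), $R=10$ | Eq. (17), $R=10$ / $1$ | $W$ |
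|---|---|---|---|---|---|---|
| NH₃⁺ (3498) | 0.0293 | 10.8 | 30 / 67 | 56 | 99.3 / 99.9 | 16 |
| C₂H₂⁺ (3363) | 0.0261 | 10.1 | 25 / 59 | 49 | 99.3 / 99.9 | 20 |
| C₃HN⁺ (1890) | 0.0125 | 8.56 | 6 / 20 | 22 | 99.2 / 99.9 | 89 |
| C₃HN⁺ (3259) | 0.0216 | 8.56 | 16 / 44 | 38 | 99.2 / 99.9 | 30 |
| C₆H₅NH₂⁺ (3398) | 0.0160 | 6.57 | 9 / 30 | 26 | 98.9 / 99.9 | 55 |
| C₉H₁₁NO₂⁺ (3382) | 0.0123 | 1.94 | 3 / 11 | 14 | 96.4 / 99.6 | 92 |

At a fixed contrast, (17) allows $\alpha\propto(f/R)^{1/3}$. The peak area $\Theta=\pi/\sin2\alpha\eta$ is then of order $(R/f)^{1/3}/\eta$ for small $\eta$. This matches the lower bound (15) up to a constant.

The direct readout has two shortcomings. The atom also flips in the few runs in which a resonant molecule fails to absorb. In addition, a real molecule is polarizable. A light-shift phase $\Phi|u|^2$ differs between the branches by $4\Phi y/d$, which reduces the contrast by the factor $\exp(-8\Phi^2\sigma^2/d^2)$. This matters for femtosecond pulses. A Gaussian 200 fs $\pi$ pulse gives $\Phi\approx1.2$ for a transition dipole of 0.16 D and a polarizability volume of 5 Å³. The parity readout removes both shortcomings.

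**Parity readout.** We use a dispersive parity gate [15], with the detuning chosen to make it exact for zero and one phonon. A carrier pulse maps $|-\rangle$ to $|g\rangle$. The red sideband of mode $j$ is then driven from $|g\rangle$ to an auxiliary level $|j\rangle$ with coupling $f_j$. For an integer $m\ge0$, the duration and detuning are
$$T_j=\pi\sqrt{2m+1}/f_j,\qquad\Delta_j=2\pi m/T_j .$$
The case $m=0$ is the $2\pi$ pulse of Cirac and Zoller [23].

By the Rabi formula, the amplitude to remain in $|g,n\rangle$ has the real part $(-1)^m\cos\pi w_n$, with $w_n^2=m^2+(2m+1)n$. Write $w_n=m+n-\delta_n$. Then $\delta_0=\delta_1=0$, and for $n\ge2$
$$\delta_n=\frac{n(n-1)}{m+n+w_n}\le\frac{n(n-1)}{2m+3}. \tag{18}$$
The squared distance of the final state from $(-1)^n|g,n\rangle$ is $2-2\cos\pi\delta_n\le\pi^2\delta_n^2$.

Let $T=2\tau+\sum_jT_j$ be the total duration and $R_j$ the heating rate of mode $j$. Let $\nu_j$ bound the mean of $L_j=n_j+|j\rangle\langle j|$ throughout the sequence, in the frame that moves with the branches. Let $M_j=\langle n_j^2(n_j-1)^2\rangle^{1/2}$ at the start of the gates. For any molecule and any pulse at a node, the probability that the result differs from $(-1)^N$ is at most
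$$\epsilon=\frac43R\alpha^2\tau+2T\sum_jR_j(\nu_j+1)+\frac{\pi^2}{2}\Big(\frac{\sum_jM_j}{2m+3}\Big)^2 . \tag{19}$$
We derive this in three steps.

(i) *Heating before the gates.* The operator $Q=(-1)^NO_0$ is initially $+1$. It is conserved by (1) and by the infrared pulse. It anticommutes with each $a_j$, so heating gives $d\langle Q\rangle/dt=-2\sum_jR_j\langle(2n_j+1)Q\rangle$. The probability of $Q=-1$ thus grows at a rate of at most $\sum_jR_j(2\langle n_j\rangle+1)$.

In the moving frame, $\langle\sigma_xX\rangle$ stays zero, because neither the pulse nor the heating changes it. Hence $\langle n_1\rangle\le\alpha(t)^2+\nu_1$. Integrating over the time $2\tau$ gives the first term of (19) and at most the corresponding share of the second. The density matrix commutes with $Q$ throughout, so this probability simply adds to the later errors.

(ii) *Error of the gates.* The operator $Q$ exchanges the two branches and preserves the phonon numbers. Half of the weight of each phonon number therefore lies in the driven branch. By (18), gate $j$ produces an error vector of norm at most $\pi M_j/[\sqrt2\,(2m+3)]$. For $Q=+1$, ideal gates give the correct result with certainty. The error probability is then at most the square of the sum of these norms, which is the last term of (19).

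(iii) *Heating during the gates.* Let $E(t)$ be the projector on a wrong result, evolved backwards with the noiseless gates. It commutes with each $L_j$. Heating of mode $j$ increases $\langle E(t)\rangle$ at a rate of at most
$$R_j\big[\langle2n_j+1\rangle-\mathrm{Re}\langle E(2n_j+1)\rangle\big].$$
Now $2n_j+1=2L_j+(1-2|j\rangle\langle j|)$. We have $EL_j\ge0$, and the operator in parentheses has norm one. The rate is therefore at most $2R_j(\nu_j+1)$, which completes the derivation.

The moments $\nu_j$ and $M_j$ are controlled by the first four derivatives of $V(u(x))$, averaged over a Gaussian. At fixed $d$, the derivatives of $u=i\sin kx/\sin kd$ are bounded uniformly in $k$. For any finite-level molecule whose Hamiltonian is polynomial in the field, the derivatives of $V$ grow at most polynomially. The moments are thus bounded independently of $\eta$. Keeping $\alpha$, $f_j/f$ and $R_j/R$ fixed and choosing $m\propto(f/R)^{2/5}$ in (19) gives
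$$\epsilon=O\big((R/f)^{4/5}\big)\quad\text{uniformly in }\eta . \tag{20}$$
By (14), the error with a travelling wave instead tends to $1/2$ as $\eta\to0$.

As an example, we take the 3259 cm⁻¹ mode of C₃HN⁺ with $\alpha=3$ and $\Phi=1.2$. We include the second axial mode with the equal-mass values $x_2^2=x_1^2/\sqrt3$ and $f_2=3^{-1/4}f$, and assume $R_2=R/10$. To leading order in $\sigma/d$, the pulse leaves coherent states with mean phonon numbers of at most
$$\mu_j=(\pi/2+2\Phi)^2x_j^2/d^2=0.44\ \text{and}\ 0.25 .$$
The Poisson moments $M_j^2=\mu_j^4+4\mu_j^3+2\mu_j^2$ give $M_1=0.87$ and $M_2=0.44$. For $m=24$, the sequence lasts $57/f=0.67$ ms, and (19) becomes
$$\epsilon\approx215\,R/f+0.3\%.$$
This is about 3% at 10 quanta/s and 0.6% at 1 quantum/s. With a travelling wave, the error for equally likely alternatives is at least 31% at 10 quanta/s. Imperfect ground state cooling adds the initial probability of odd phonon parity to (19).

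### 2.6 Analysis of pump-probe spectroscopy

We now set $\chi_0=\pi/2$ and use the IVR model of [3] with the direct readout. The probe has the opposite optical phase to the pump. Without IVR, it undoes the pump at every position, and the atom shows only the heating background.

After complete IVR, the bright mode is in its ground state when the probe arrives. The overlap in (16), summed over $N$, is then the square of the single-pulse overlap
$$\Gamma=\cos\frac{\pi r_+}{2}\cos\frac{\pi r_-}{2}+e^{i\phi}\sin\frac{\pi r_+}{2}\sin\frac{\pi r_-}{2}.$$
Here $r_\pm=|u(y\pm d)|=1\pm ky\cot2kd+O(y^2/d^2)$. The phase $\phi=\arg u(d+y)+\arg u(d-y)$ equals $\pi/2+O(y^2/d^2)$. The overlap is even in $y$, and expanding it gives
$$\mathrm{Re}\,\Gamma^2=-1+\tfrac{\pi^2}{2}(ky\cot2kd)^2+O(y^4/d^4).$$
With $k\cot2kd\le1/2d$, the contrast between complete IVR and no IVR is
$$D_{pp}=\frac C2\big(1-\mathbb E\,\mathrm{Re}\,\Gamma^2\big)\ge C\Big[1-\frac{\pi^2\sigma^2}{16d^2}+O\Big(\frac{\sigma^4}{d^4}\Big)\Big]. \tag{21}$$
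With a travelling wave, the two alternatives differ by a kick of $2\eta$, so the contrast is at most $2\kappa\eta$. Table 2 compares these values. It uses one mode, as in [3]. Each additional $x_1^2$ of position variance from other modes lowers the last column by about 1.7 percentage points.

**Table 2.** Pump-probe detection efficiencies in percent at 10 quanta/s, for the parameters of table 1. The last column omits the fourth-order term of (21).

| Molecule (cm⁻¹) | Ref. [3] | Bound $2\kappa\eta$ | Eq. (21) |
|---|---|---|---|
| NH₃⁺ (3498) | 70 | no constraint | 98 |
| C₂H₂⁺ (3363) | 64 | 97 | 98 |
| C₃HN⁺ (1890) | 22 | 44 | 97 |
| C₃HN⁺ (3259) | 46 | 76 | 97 |
| C₆H₅NH₂⁺ (3398) | 29 | 52 | 97 |
| C₉H₁₁NO₂⁺ (3382) | 10 | 27 | 95 |

When light shifts matter, the parity readout should be used here as well. Steps (i)–(iii) apply to the sectors $N=0$ and $N=2$ with $Q=(-1)^{N/2}O_0$. The infrared pulses now add at most $\epsilon_{loc}$ to the probability of $Q=-1$. The state no longer commutes with $Q$, so this error and the gate error must be added as amplitudes, which costs at most a factor of two. Bounding the weight of the driven branch by one costs another factor of two in the gate term. The probability of confusing the two sectors is thus at most $4\epsilon+2\epsilon_{loc}$, which is again bounded uniformly in $\eta$.

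## 3 Discussion and outlook

We have shown that the momentum of a photon does not limit how reliably its absorption by a trapped molecule can be detected. At the node of a standing wave, absorption changes a conserved parity, and a small photon momentum only raises the required pulse energy. The resulting efficiencies exceed the predictions of [3], and they exceed the limit (14) for all travelling-wave protocols with the same control of the mode. In the signal model of [4], and neglecting light shifts, the cat state already demonstrated there would give a contrast of about 50% instead of 20%, with $W\approx3.5$.

The analysis has the following limits of scope:

- **Parametric amplification.** The bound (14) concerns one mode and laser forces that obey (13). It does not cover modulation of the trap potential, which has improved the sensitivity to displacements by a factor of about seven [7]. An ideal amplifier of gain $G$ around the pulse replaces $\eta$ by $G\eta$, so the travelling-wave signal still vanishes with $\eta$. In the present method, the same amplifier would lower the pulse energy by about $G^2$.

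- **Dephasing.** The experiment [4] was limited by spin and motional dephasing, which we have not included. The corresponding operators $\sigma_z$ and $n$ commute with $Q$, so they do not violate (9). They do leave additional phonons and disturb the parity gates. The faster gates of [16] may reduce this error.

- **Rotation.** The random orientation of the molecule prevents a perfect $\pi$ pulse, as it does with a travelling wave. This changes the probabilities $p_N$ that are being measured, while (8), (9) and (19) remain valid.

The main experimental challenge is to hold a femtosecond node on the molecule to within a few nanometres while protecting the atom. If this is achieved, single-shot detection becomes available for heavier molecules and lower vibrational frequencies. The counting method of section 2.2 would then resolve how many photons each pulse of a multidimensional sequence deposits in a single molecule.
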